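\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ex}{\mathsf{x}}
\newcommand{\ey}{\mathsf{y}}

\title[A uniform formula for the resolvent norm]{A uniform asymptotic formula for the resolvent norm of an operator with Bessel-type singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $L=\partial_x(f\partial_x)+\partial_x$ with periodic boundary conditions, where $f$ changes sign at a simple zero. Boulton and Marletta showed that, along rays which avoid the axes, $\log\|(L-E)^{-1}\|$ lies between multiples of $|E|^{1/2}$ and $|E|^{p}$ for $p>\frac23$. We prove an asymptotic formula for the norm itself. It is uniform in the whole complex plane, and its relative error $O(|E|^{-1/2})$ is optimal. The coefficient is of class $\mathrm{C}^2$, need not be odd, and may vanish at the endpoints, so the operator of Benilov, O'Brien and Sazonov is included. We deduce that each pseudospectral boundary departs from a parabola by a logarithmic factor, and that exact parabolas appear after rescaling as the level tends to zero.
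\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a real function on $[-1,1]$ which changes sign at a simple zero at the origin, and put
\[
 (lu)(x)=(f(x)u'(x)+u(x))'.
\]
Let $L$ be the realisation of $l$ in $\mathrm{L}^2(-1,1)$ on functions which are periodic and continuous across the singularity. Our subject is the size of $\|(L-E)^{-1}\|$ for large $E\in\mathbb{C}$.

The case $f(x)=\frac{2\varepsilon}{\pi}\sin(\pi x)$ was introduced by Benilov, O'Brien and Sazonov \cite{BOS} to describe a liquid film in a rotating cylinder. For $0<\varepsilon<1$ its spectrum is discrete \cite{Davies} and purely imaginary \cite{Weir,CKP}, but the eigenfunctions are not a Riesz basis \cite{CKP}. Results of this kind for wider classes of odd coefficients are in \cite{BLM,BMR}.

The pseudospectra were studied rigorously by Boulton and Marletta \cite{BM}. They take $f$ odd, of class $\mathrm{C}^2$ and analytic at $0$, with $0<f'(0)<2$ and $f(\pm1)\neq0$. For $0<\alpha<\frac\pi2$ and $p>\frac23$, their Theorems~2 and~3 give
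\begin{equation}\label{eq:BM}
 c\exp\Big[a|E|^{\frac12}\sin\frac\alpha2\Big]<\|(L-|E|\e^{i\alpha})^{-1}\|<c'\exp\big[a'|E|^{p}\big].
\end{equation}
The lower bound, their main result, comes from pseudo-modes, and the upper bound from a Carleman-type inequality. They also point out that the level curves computed in \cite{BOS} resemble parabolas, and that no proof of this is known.

We replace \eqref{eq:BM} by an asymptotic equality which holds on rays, along the real axis, arbitrarily close to the eigenvalues, and in all the intermediate regimes. We work directly with the resolvent. Away from the real axis it is dominated by an operator of rank one, whose norm we compute. Near the real axis this fails, and the leading part is a weighted Volterra operator. A single expression describes both regions.

\section{Main results and their scope}\label{sec:main}

We assume throughout that $f\in\mathrm{C}^2([-1,1];\mathbb{R})$, that $xf(x)>0$ for $0<|x|<1$, and that $f'(0)=\frac1m$ with $m>0$. The endpoints are either regular or singular:
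\begin{itemize}
\item[(R)] $f(\pm1)\neq0$. We then put $n=\frac12$, $\nu=0$ and $\beta=|f(1)/f(-1)|^{1/2}$.
\item[(S)] $f(\pm1)=0$ and $f'(\pm1)=-\frac1n$ with $n>0$. We then put $\nu=n$ and $\beta=1$.
\end{itemize}
In both cases $\ell=m+\nu+1$. The coefficients of \cite{BM} fall under (R), with $m>\frac12$. The operator is $Lu=lu$ on
\[
 \Dom(L)=\{u\in\mathrm{C}([-1,1]):\ fu'+u\in\mathrm{H}^1(-1,1),\ u(-1)=u(1)\},
\]
where $u$ is understood to be locally absolutely continuous in $0<|x|<1$.

Let $f_\pm(x)=|f(\pm x)|$ for $0\le x\le1$. With each of these two functions we associate a variable $t$, a length $\tau_\pm$ and an increasing weight $w_\pm(t)$, by
\begin{equation}\label{eq:tw}
 t=\int_0^xf_\pm^{-\frac12},\qquad \tau_\pm=\int_0^1f_\pm^{-\frac12},\qquad
 \frac{\mathrm{d}}{\mathrm{d}t}\log w_\pm=\frac1{2\sqrt{f_\pm}},\qquad \lim_{t\to0}\frac{w_\pm(t)}{t^m}=1.
\end{equation}
Put
\[
 b_\pm=\lim_{t\to0}\frac{t^{-\nu}}{w_\pm(\tau_\pm-t)},\qquad \Lambda_\pm=b_\pm\sqrt{\Gamma(2m+1)\Gamma(2\nu+1)}.
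\]
For real $\xi$, let $N_\pm(\xi)$ be the norm on $\mathrm{L}^2(0,\tau_\pm)$ of the Volterra operator
\[
 (V^\pm_\xi g)(t)=\int_0^t\e^{\xi(t-s)}\frac{w_\pm(s)}{w_\pm(t)}\,g(s)\dd s .
\]
It is positive and increasing in $\xi$. We shall see in Lemma~\ref{lem:N} that
\begin{equation}\label{eq:Nasy}
 N_\pm(\xi)=\Lambda_\pm\frac{\e^{\tau_\pm\xi}}{(2\xi)^{\ell}}\big(1+O(\xi^{-1})\big),\qquad \xi\to+\infty .
\end{equation}
Finally, set $T=\tau_++i\tau_-$ and $\theta_*=\arctan(\tau_+/\tau_-)$. When $f$ is odd the subscripts are superfluous, $\beta=1$ and $\theta_*=\frac\pi4$.

\begin{lemma}\label{lem:spec}
The operator $L$ is closed and has compact resolvent. Its eigenvalues of large modulus are the numbers $k_j^2$, $j\ge j_0$, and their complex conjugates, where
\[
 Tk_j=2\pi i\Big(j+\frac{m+n}4\Big)+\log\frac{\beta^{1/2}b_-}{b_+}+O(j^{-1}).
\]
\end{lemma}

Complex conjugation commutes with $L$. The reflection $x\mapsto-x$ turns $L$ into minus the operator with coefficient $-f(-x)$, and so exchanges $f_+$ and $f_-$. It is therefore enough to consider $E$ in the closed first quadrant, and we treat a larger sector. Write
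\[
 E=k^2,\qquad k=\kappa+i\eta=|k|\e^{i\theta},\qquad 0\le\theta\le\theta_0,
\]
where $\theta_0$ is fixed with $\max\{\theta_*,\frac\pi4\}<\theta_0<\frac\pi2$. Define
\[
 A(\theta)=\begin{cases}(\cos\theta)^{-m-\frac12}(1+\beta\tan\theta)^{\frac12}&\text{in case (R)},\\
 (\cos\theta)^{-m-n-1}&\text{in case (S)}.\end{cases}
\]
Our main result is the following.

\begin{theorem}\label{th:main}
Let $k_*$ be a point of the sequence $(k_j)$ closest to $k$. As $|k|\to\infty$,
\begin{equation}\label{eq:main}
 \|(L-k^2)^{-1}\|=\frac{A(\theta)\,N_-(\eta)}{2|k|\,\big|1-\e^{-T(k-k_*)}\big|}\,\big(1+O(|k|^{-1})\big),
\end{equation}
uniformly for $0\le\theta\le\theta_0$ and $k^2\notin\Spec L$.
\end{theorem}

The order of the error cannot be improved, even for linear $f$; see Remark~\ref{rem:opt}. On rays, the formula closes the gap in \eqref{eq:BM}.

\begin{theorem}\label{th:rays}
As $|E|\to\infty$, uniformly for $\alpha$ in compact subsets of $(0,2\theta_*)$,
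\[
 \|(L-|E|\e^{i\alpha})^{-1}\|=\frac{\Lambda_-A(\frac\alpha2)}{2(2\sin\frac\alpha2)^{\ell}}\;
 \frac{\exp\big[\tau_-|E|^{\frac12}\sin\frac\alpha2\big]}{|E|^{(\ell+1)/2}}\,\big(1+O(|E|^{-\frac12})\big).
\]
On the real axis, $\|(L-E)^{-1}\|=\frac12N_-(0)E^{-\frac12}+O(E^{-1})$ as $E\to+\infty$.
\end{theorem}

Thus the exponent $\frac12$ on the left of \eqref{eq:BM} is the true one, and the supremum of the admissible constants $a$ is $\int_0^1f^{-1/2}$. Along the real axis the resolvent norm decays.

For $f(x)=x/m$ we have $\tau=2\sqrt m$, $w(t)=t^m$ and $b=\tau^{-m}$. For $f(x)=\frac{2\varepsilon}\pi\sin(\pi x)$ we have $m=n=\frac1{2\varepsilon}$, $\tau=\sqrt m\,\Gamma(\frac14)/\Gamma(\frac34)$ and $w^2=(8m/\pi)^m\tan^m(\pi x/2)$. Hence, for $0<\alpha<\frac\pi2$,
\[
 \|(L-|E|\e^{i\alpha})^{-1}\|\sim\frac{\Gamma(2m+1)}2\Big(\frac\pi{8m}\Big)^m\,
 \frac{\exp\big[\tau|E|^{\frac12}\sin\frac\alpha2\big]}{|E|^{m+1}(\sin\alpha)^{2m+1}}.
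\]
For $\varepsilon<1$ this $L$ is, up to scaling, the operator of \cite{Davies,CKP}: it extends that operator, and both have compact resolvent.

The last theorem settles the shape of the pseudospectra
\[
 \Spec_\delta L=\Spec L\cup\{E:\|(L-E)^{-1}\|>\delta^{-1}\}.
\]

\begin{theorem}\label{th:shape}
\emph{(a)} Fix $\delta>0$. There is a continuous function $y_\delta$ such that, for all large $x>0$, the point $x+iy$ lies in $\Spec_\delta L$ if and only if $|y|>y_\delta(x)$. As $x\to\infty$,
\[
 y_\delta(x)=\frac{\sqrt x}{\tau_-}\Big(\log x+2\ell\log\log x+2\log\frac{2}{\delta\Lambda_-\tau_-^{\ell}}+o(1)\Big).
\]
The same holds for $-x+iy$, with $\tau_+,\Lambda_+$ in place of $\tau_-,\Lambda_-$.

\emph{(b)} Let $\Sigma$ be the union of the two rays $\{\tau_+\re\sqrt\zeta=\tau_-\re\sqrt{-\zeta}\}$ and the set
\[
 \{\zeta\in\mathbb{C}:\Theta(\zeta)\ge1\},\qquad\text{where}\quad\Theta(\zeta)=\min\{\tau_+\re\sqrt\zeta,\ \tau_-\re\sqrt{-\zeta}\}.
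\]
As $\delta\to0$, the sets $\Sigma_\delta=(\log\delta)^{-2}\Spec_\delta L$ converge to $\Sigma$. That is, each point of $\Sigma$ is a limit of points of $\Sigma_\delta$, and each other point has a neighbourhood disjoint from $\Sigma_\delta$ for small $\delta$.
\end{theorem}

By (a), no level curve is asymptotic to a parabola. By (b), the parabolic picture is correct in the limit $\delta\to0$, because $\{\Theta\ge1\}$ is bounded by arcs of the two parabolas $\tau_\pm\re\sqrt{\pm\zeta}=1$.

Several of our tools come from earlier work. The integral equation \eqref{eq:volt} is based on the formulas of \cite{CKP,BMR,BM}, and the eigenvalue condition is that of \cite{BLM,BM}. For the eigenvalues in the trigonometric case, compare \cite{CV}. The reduction to a perturbed Bessel equation is used in \cite{BM}, and we estimate its solutions by the classical method of Olver \cite[Chapters~6 and~12]{Olver}. Exponential resolvent growth inside a parabola was found for constant coefficients by Reddy and Trefethen \cite{RT}. For other operators, Bordeaux Montrieux \cite{Bordeaux} obtained resolvent asymptotics from a dominant term of rank one, and Arnal and Siegl \cite{AS} obtained them, together with the level curves, from the resolvent norm of a model operator. Step~4 of Proposition~\ref{prop:C} is an almost orthogonality argument in the manner of Cotlar.

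Sections~\ref{sec:closed} and~\ref{sec:bessel} reduce the problem to the two halves of the interval and estimate the solutions there. Theorem~\ref{th:main} is proved for $\eta\ge(\log|k|)^2$ in Section~\ref{sec:outer}, and for $\eta\le(\log|k|)^2$ in Section~\ref{sec:inner}. Section~\ref{sec:cor} derives the other two theorems. The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $f$ and $\theta_0$, and the spectral parameter is large whenever these symbols involve it.

\section{The closed operator $L$}\label{sec:closed}

Put $u_\pm(x)=u(\pm x)$ and $v_\pm(x)=\pm v(\pm x)$ for $0<x<1$. The equation $(l-k^2)u=v$ becomes the pair
\[
 (f_\pm u_\pm'+u_\pm)'-z_\pm^2u_\pm=v_\pm,\qquad z_+=k,\quad z_-=-ik .
\]
Note that $\re z_+=\kappa\asymp|k|$ and $\re z_-=\eta$. When only one half is involved we drop the subscript, so that $f$ stands for $f_+$ or $f_-$ on $[0,1]$.

Let $\mathcal D$ be the space of bounded, locally absolutely continuous functions $u$ on $(0,1)$ with $fu'+u\in\mathrm{H}^1(0,1)$.

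\begin{lemma}\label{lem:D}
Each $u\in\mathcal D$ extends continuously to $[0,1]$, and $u(0)=(fu'+u)(0)$. Given $z,c\in\mathbb C$ and $v\in\mathrm L^2(0,1)$, there is exactly one $u\in\mathcal D$ with $(l-z^2)u=v$ and $u(0)=c$. It has the form $u=c\Phi+C_zv$, where $\Phi$ is entire in $z^2$, the operator $C_z$ is compact, and $v\mapsto(C_zv)(1)$ is bounded.
\end{lemma}

\begin{proof}
Regard $p=w^2$ as a function of $x$. Then $p'=p/f$ and $p(0)=0$. If $F=fu'+u$, then $(pu)'=p'F$, so for bounded $u$ we have $u(x)=p(x)^{-1}\int_0^xp'F$. This tends to $F(0)$ as $x\to0$. It also has a limit as $x\to1$, whether or not $p(1)$ is finite. Integration by parts shows that the initial value problem is equivalent to
\begin{equation}\label{eq:volt}
 u(x)=c+\int_0^x\Big(1-\frac{p(y)}{p(x)}\Big)\big(z^2u(y)+v(y)\big)\dd y .
\end{equation}
The kernel takes values in $[0,1]$, and the Neumann series gives the remaining claims.
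\end{proof}

It follows that $u\in\Dom(L)$ if and only if $u_\pm\in\mathcal D$, $u_+(0)=u_-(0)$ and $u_+(1)=u_-(1)$. Let $\Phi_\pm$ be the function $\Phi$ for $(f_\pm,z_\pm)$. Then $k^2$ is an eigenvalue if $\Phi_+(1)=\Phi_-(1)$, and otherwise $L-k^2$ has a compact inverse. By \eqref{eq:volt}, the entire function $E\mapsto\Phi_+(1)-\Phi_-(1)$ has positive derivative at $0$, so it is not identically zero. This proves the first sentence of Lemma~\ref{lem:spec}.

We now pass to the variable $t$. The map $u\mapsto\hat u=f^{1/4}u$ is unitary from $\mathrm L^2(0,1)$ onto $\mathrm L^2(0,\tau)$, and integral kernels will always refer to the latter space. With $a=wf^{1/4}$ we have $l=a^{-2}\partial_ta^2\partial_t$. So for $Z=au=w\hat u$ the equation $(l-z^2)u=v$ reads
\begin{equation}\label{eq:schr}
 \partial_t^2Z-(Q+z^2)Z=w\hat v,\qquad Q=\frac{\partial_t^2a}{a}=\frac{\partial_x^2f}4+\frac{4-(\partial_xf)^2}{16f}.
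\end{equation}
From now on primes denote derivatives in $t$.

Near $t=0$ we have $\sqrt f=\frac t{2m}(1+O(t^2))$. In case (S) the same holds near $\tau$, with $n$ and $\tau-t$ in place of $m$ and $t$. Put $d(t)=t$ in case (R), and $d(t)=\min\{t,\tau-t\}$ in case (S). Then
\begin{equation}\label{eq:Q}
 Q=Q_0+O(1),\qquad Q_0(t)=\frac{m^2-\frac14}{t^2}+\frac{n^2-\frac14}{(\tau-t)^2},\qquad \frac{w'}w\asymp\frac1d .
\end{equation}
Moreover, for $0<t\le\frac\tau2$,
\begin{equation}\label{eq:rho}
 \varrho_0(t):=w(t)^2=t^{2m}(1+O(t)),\qquad \varrho_1(t):=\big(b\,w(\tau-t)\big)^{-2}=t^{2\nu}(1+O(t)).
\end{equation}
Let $r=f(1)^{1/2}$ in case (R) and $r=1$ in case (S), so that $\beta=r_+/r_-$. As $t\to0$,
\begin{equation}\label{eq:a}
 a(t)\sim(2m)^{-\frac12}t^{\frac12+m},\qquad a(\tau-t)\sim(2n)^{-\frac12}b^{-1}r^{\frac12}t^{\frac12-n}.
\end{equation}

\begin{lemma}\label{lem:N}
Let $P_i(\xi)=\int_0^{\tau/2}\varrho_i(t)\e^{-2\xi t}\dd t$ for $i=0,1$. For $\xi\ge0$,
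\[
 N(\xi)=b\,\e^{\tau\xi}\sqrt{P_0(\xi)P_1(\xi)}+O(\e^{\tau\xi/2}),\qquad N(\xi)\asymp\e^{\tau\xi}(1+\xi)^{-\ell},
\]
and \eqref{eq:Nasy} holds.
\end{lemma}

\begin{proof}
The part of the kernel of $V_\xi$ in $s<\frac\tau2<t$ has rank one and norm $b\,\e^{\tau\xi}\sqrt{P_0P_1}$. The rest is bounded by $\e^{\tau\xi/2}$. By \eqref{eq:rho}, we have $P_0=\Gamma(2m+1)(2\xi)^{-2m-1}(1+O(\xi^{-1}))$, and likewise for $P_1$ with $\nu$ in place of $m$.
\end{proof}

\section{Bessel-type estimates on the half-interval}\label{sec:bessel}

In this section $\xi=\re z\ge0$. For $\lambda>0$ put
\[
 \cI_\lambda(\zeta)=\sqrt{2\pi\zeta}\,I_\lambda(\zeta),\qquad \cK_\lambda(\zeta)=\sqrt{2\zeta/\pi}\,K_\lambda(\zeta).
\]
We need the following standard facts for $\re\zeta\ge0$ \cite[\S\S10.28, 10.30, 10.40, 10.42]{NIST}. The Wronskian $\cI_\lambda'\cK_\lambda-\cI_\lambda\cK_\lambda'$ equals $2$, the function $\cK_\lambda$ has no zeros, and $\cK_{1/2}(\zeta)=\e^{-\zeta}$. As $\zeta\to0$, the functions $\cI_\lambda$ and $\cK_\lambda$ are asymptotic to positive multiples of $\zeta^{1/2+\lambda}$ and $\zeta^{1/2-\lambda}$, respectively. As $\zeta\to\infty$,
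\[
 \cK_\lambda,\,-\cK_\lambda'=\e^{-\zeta}\big(1+O(|\zeta|^{-1})\big),\qquad
 \cI_\lambda,\,\cI_\lambda'=\e^{\zeta}\big(1+O(|\zeta|^{-1}+|\e^{-2\zeta}|)\big).
\]

Let $\sigma(t)=t/(t+|z|^{-1})$ and $\epsilon_z=|z|^{-1}+\e^{-\tau\xi}$, and define
\[
 \ex(t)=\sigma(t)^{\frac12+m}\sigma(\tau-t)^{\frac12-n}\e^{\xi t},\qquad
 \ey(t)=\sigma(t)^{\frac12-m}\sigma(\tau-t)^{\frac12+n}\e^{-\xi t}.
\]
Write $[Z_1,Z_2]=Z_1'Z_2-Z_1Z_2'$. The Cauchy kernel of $Z''=(Q+z^2)Z$ is
\[
 S(t,s)=\frac{Z_1(t)Z_2(s)-Z_2(t)Z_1(s)}{[Z_1,Z_2]},
\]
for any two independent solutions $Z_1,Z_2$.

\begin{lemma}\label{lem:sol}
The equation $Z''=(Q+z^2)Z$ has solutions $X,\tilde X,Y$ with the following properties.
\begin{itemize}
\item[(a)] $X(t)\sim\cI_m(zt)$ as $t\to0$. On $(0,\tau)$ we have $|X|\lesssim\ex$ and $|\tilde X|\lesssim\e^{\tau\xi}\ey$.
\item[(b)] $W:=[X,\tilde X]=2z\e^{z\tau}(1+O(\epsilon_z))$, and for $0<t\le\frac\tau2$,
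\[
 X(\tau-t)=\e^{z\tau}\cK_n(zt)(1+O(\epsilon_z)),\qquad \tilde X(t)=\e^{z\tau}\cK_m(zt)(1+O(\epsilon_z)).
\]
\item[(c)] $[X,Y]=2z(1+O(|z|^{-1}))$. We have $|Y|\lesssim\ey$ on $(0,\frac\tau2]$, and $|Y|\lesssim\e^{-\tau\xi}\ex$ on $[\frac\tau2,\tau)$.
\item[(d)] $|S(t,s)|\lesssim|z|^{-1}\ex(t)\ey(s)$ for $s\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
On $(0,\frac\tau2]$ the function $q=Q-(m^2-\frac14)t^{-2}$ is bounded, $|\cI_m(zt)|\lesssim\ex$ and $|\cK_m(zt)|\asymp\ey$. Also $\ex\ey\le1$, and $\ex/\ey$ is increasing. So the Cauchy kernel $S_0$ for $q=0$ obeys the bound in (d) there. Define $X$ and $Y$ by
\begin{align*}
 X(t)&=\cI_m(zt)+\int_0^tS_0(t,s)q(s)X(s)\dd s,\\
 Y(t)&=\cK_m(zt)+\int_t^{\tau/2}S_0(s,t)q(s)Y(s)\dd s .
\end{align*}
In the norms $\sup|X|/\ex$ and $\sup|Y|/\ey$, the two integral operators are $O(|z|^{-1})$. Hence
\[
 X(t)=\cI_m(zt)+O(|z|^{-1}t\,\ex(t)),\qquad Y(t)=\cK_m(zt)(1+O(|z|^{-1})).
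\]
Differentiating the equations at $t=\frac\tau2$ gives $X'=z\cI_m'+O(\e^{\tau\xi/2})$ and $Y'=z\cK_m'$. This yields the value of $[X,Y]$. It also shows that, at $t=\frac\tau2$,
\[
 X,\ X'/z=\e^{z\tau/2}(1+O(\epsilon_z)),\qquad Y,\ -Y'/z=\e^{-z\tau/2}(1+O(|z|^{-1})).
\]

The same construction in the variable $\tau-t$, with $n$ in place of $m$, gives solutions $\tilde X,\tilde Y$ on $[\frac\tau2,\tau)$. There
\[
 \tilde Y(t)=\cK_n(z(\tau-t))(1+O(|z|^{-1})),\qquad |\tilde Y|\asymp\e^{-\tau\xi}\ex,\qquad |\tilde X|\lesssim\e^{\tau\xi}\ey\lesssim\e^{\tau\xi}|\tilde Y|,
\]
and $[\tilde Y,\tilde X]=2z(1+O(|z|^{-1}))$. Evaluating Wronskians at $\frac\tau2$, we obtain the formula for $W$ and the expansions
\[
 X=\e^{z\tau}(1+O(\epsilon_z))\tilde Y+O(\epsilon_z)\tilde X,\qquad Y=O(1)\tilde Y+O(\e^{-\tau\xi})\tilde X .
\]
These give the claims about $X$ and $Y$ on the right half. Those about $\tilde X$ on the left half follow symmetrically.

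For (d), express $S$ through $X,Y$ if $s\le\frac\tau2$, and through $\tilde Y,\tilde X$ otherwise. When $s,t$ lie in the same half, use the monotonicity of $\ex/\ey$. When $s\le\frac\tau2\le t$, use (c) and $|X(s)|\lesssim\e^{\tau\xi}\ey(s)$.
\end{proof}

Introduce the regularised weight
\[
 \omega(t)=(t+|z|^{-1})^m(\tau-t+|z|^{-1})^{-\nu}.
\]
It is increasing, and $w\asymp\omega\,\sigma(t)^m\sigma(\tau-t)^{-\nu}$. Since $0\le n-\nu\le\frac12$, it follows that
\begin{equation}\label{eq:omega}
 \frac{\ex}{w}\lesssim\frac{\e^{\xi t}}{\omega},\qquad w\,\ey\lesssim\omega\,\e^{-\xi t},\qquad
 \frac{w(s)}{w(t)}\lesssim\frac{\omega(s)}{\omega(t)}\quad(s\le t).
\end{equation}

By \eqref{eq:a} the solution $X/a$ is bounded, so it equals $\gamma\Phi$. Here $\gamma$ is $z^{m+1/2}$ times a positive constant depending only on $m$. Letting $t\to0$ in Lemma~\ref{lem:sol}(b), we get
\begin{equation}\label{eq:Phi1}
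 \gamma\Phi(1)=c_n\,b\,r^{-\frac12}z^{\frac12-n}\e^{z\tau}(1+O(\epsilon_z)),
\end{equation}
where $c_n>0$ depends only on $n$, and $c_{1/2}=1$. Similarly, $a(t)^{-1}\int_0^tS(t,s)w(s)\hat v(s)\dd s$ is bounded, vanishes at $0$, and solves $(l-z^2)u=v$. So it equals $C_zv$, and the kernel of $C_z$ satisfies
\begin{equation}\label{eq:Ckernel}
 C_z(t,s)=S(t,s)\frac{w(s)}{w(t)}=O\Big(\frac{\e^{\xi(t-s)}}{|z|}\,\frac{\omega(s)}{\omega(t)}\Big),\qquad s<t .
\end{equation}

Fix $\mu=\min\{m,n,\frac14\}$. Then $\|1/\omega\|\lesssim|z|^{m-\mu}$, and in case (S) also $\|\omega\|\lesssim|z|^{n-\mu}$. Furthermore $\lim_{t\to\tau}\ex/a\asymp|z|^{1/2-n}\e^{\tau\xi}$. Hence Lemma~\ref{lem:sol} and \eqref{eq:omega} give
\begin{equation}\label{eq:small}
 \|\Phi\|\lesssim|z|^{-\frac12-\mu}\e^{\tau\xi},\qquad\text{and in case (S)}\quad|(C_zv)(1)|\lesssim|z|^{-\frac12-\mu}\e^{\tau\xi}\|v\| .
\end{equation}

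For $\xi\ge(\log|z|)^2$ we have $\epsilon_z\lesssim|z|^{-1}$, so $W$ and $\Phi(1)$ do not vanish. In this range define
\[
 h=\frac{\Phi}{\Phi(1)},\qquad \Psi v=\frac{\gamma}{W}\int_0^\tau w\tilde X\hat v\dd t,\qquad G_zv=C_zv-(\Psi v)\Phi,
\]
and
\[
 M_0(z)=\int_0^{\tau/2}\varrho_0(t)|\cK_m(zt)|^2\dd t,\qquad M_1(z)=\int_0^{\tau/2}\varrho_1(t)|\cK_n(zt)|^2\dd t .
\]
The behaviour of $\cK_\lambda$ at $0$ and at $\infty$ shows that $M_0\asymp\xi^{-2m-1}$ and $M_1\asymp\xi^{-2\nu-1}$.

\begin{lemma}\label{lem:G}
Let $\xi\ge(\log|z|)^2$. Then $u=G_zv$ solves $(l-z^2)u=v$ with $u(0)=-\Psi v$ and $u(1)=0$. Moreover, $\|G_z\|\lesssim|z|^{-2}(|z|/\xi)^\ell$ and
\[
 \|\Psi\|^2=\frac{|\gamma|^2M_0(z)}{4|z|^2}\big(1+O(|z|^{-1})\big),\qquad
 \|h\|^2=\frac{r|z|^{2n-1}M_1(z)}{c_n^2}\big(1+O(|z|^{-1})\big).
\]
\end{lemma}

\begin{proof}
Expressing $S$ through $X,\tilde X$, we find that $G_z$ has kernel
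\[
 -\frac{w(s)}{w(t)}\,\frac{X(\min\{s,t\})\,\tilde X(\max\{s,t\})}{W}.
\]
If $v$ vanishes near $1$, then near $1$ the function $u$ is a multiple of $\tilde X/a$, which tends to $0$. By continuity, $u(1)=0$ for every $v$.

For $s<t$ the kernel is $O(|z|^{-1}\e^{-\xi(t-s)})$, because $w(s)\le w(t)$ and $\ex(s)\ey(t)\le\e^{-\xi(t-s)}$. For $s>t$, by \eqref{eq:omega}, it is at most a constant times
\[
 |z|^{-1}\e^{-\xi(s-t)}\omega(s)/\omega(t)\le|z|^{-1}\e^{-\xi(s-t)}\big(1+|z|(s-t)\big)^{m+\nu}.
\]
Young's inequality gives the bound on $\|G_z\|$.

Finally, apply Lemma~\ref{lem:sol}(b) to $w\tilde X/W$ on the left half. Apply it also, with \eqref{eq:Phi1}, to $\hat h=X/(\gamma\Phi(1)w)$ on the right half. By \eqref{eq:omega}, the opposite halves have relative size at most $\e^{-\tau\xi/2}$ times a power of $|z|$, which is negligible.
\end{proof}

\section{Proof of Theorem~\ref{th:main} away from the real axis}\label{sec:outer}

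A label $\pm$ now indicates that an object is formed with $(f_\pm,z_\pm)$. Put $\rho=\Phi_-(1)/\Phi_+(1)$. By \eqref{eq:Phi1}, we have $|\rho|\lesssim\e^{\tau_-\eta-\tau_+\kappa}$ in the whole sector, and
\begin{equation}\label{eq:ratio}
 \rho=\frac{\beta^{1/2}b_-}{b_+}\,\e^{i\pi(m+n)/2}\,\e^{-Tk}\big(1+O(|k|^{-1})\big)\qquad\text{for }\eta\ge(\log|k|)^2 .
\end{equation}

\begin{proof}[End of the proof of Lemma~\ref{lem:spec}]
The eigenvalues in the sector are the solutions of $\rho=1$. There are no large ones with $\eta\le(\log|k|)^2$. By \eqref{eq:ratio} and Rouch\'e's theorem, the remaining large solutions form a sequence $(k_j)$ as stated, with $\arg k_j\to\theta_*$. Applying this to the coefficient $-f(-x)$ shows that the rest of the upper half-plane contains no large eigenvalues.
\end{proof}

The next lemma produces the factor $A(\theta)$.

\begin{lemma}\label{lem:angle}
For $\eta\ge(\log|k|)^2$,
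\[
 (M_0^-+M_0^+)(M_1^-+\beta M_1^+)=A(\theta)^2P_0^-(\eta)P_1^-(\eta)\big(1+O(|k|^{-1})\big).
\]
\end{lemma}

\begin{proof}
In case (R) we have $M_1(z)=P_1(\re z)$. Therefore
\[
 \frac{M_1^-+\beta M_1^+}{P_1^-(\eta)}=1+\beta\frac\eta\kappa\big(1+O(\eta^{-1})\big)=1+\beta\tan\theta+O(|k|^{-1}).
\]
Now let $(M,P,\varrho,\lambda)$ be $(M_0,P_0,\varrho_0,m)$ or, in case (S), $(M_1,P_1,\varrho_1,n)$. It remains to show that
\begin{equation}\label{eq:cos}
 (M^-+M^+)/P^-(\eta)=(\cos\theta)^{-2\lambda-1}+O(|k|^{-1}).
\end{equation}

\underline{Step 1}: removal of the weight. Put
\[
 M^*(z)=\int_0^\infty t^{2\lambda}|\cK_\lambda(zt)|^2\dd t,\qquad
 P^*(\xi)=\int_0^\infty t^{2\lambda}\e^{-2\xi t}\dd t=\frac{\Gamma(2\lambda+1)}{(2\xi)^{2\lambda+1}},
\]
and $\Delta(t)=|\cK_\lambda(zt)|^2-\e^{-2\xi t}$. We have $|\Delta|\lesssim\e^{-2\xi t}/(|z|t)$ for $|z|t\ge1$, and $t^{2\lambda}|\Delta|\lesssim|z|^{-2\lambda}$ for $|z|t\le1$. Hence
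\[
 \int_0^\infty t^{2\lambda+i}|\Delta|\dd t\lesssim|z|^{-1}\xi^{-2\lambda-i},\qquad i=0,1 .
\]
By \eqref{eq:rho}, this gives
\[
 M^*-P^*=O(\xi/|z|)P^*,\qquad (M-P)-(M^*-P^*)=O(|z|^{-1})P^* .
\]
As $P=P^*(1+O(\xi^{-1}))$, we conclude that $M/P=M^*/P^*+O(|z|^{-1})$. We use this for $z=z_-$.

For $z=z_+$ it gives $M^+=M^*(z_+)(1+O(|k|^{-1}))$, and here $M^*(z_+)\lesssim(\eta/|k|)P^*(\eta)$. Replacing $P^-(\eta)$ by $P^*(\eta)$ in $M^+/P^-(\eta)$ therefore costs $O(|k|^{-1})$. So the left side of \eqref{eq:cos} equals
\[
 \big(M^*(z_-)+M^*(z_+)\big)/P^*(\eta)+O(|k|^{-1}).
\]

\underline{Step 2}: evaluation. For $|\vartheta|<\frac\pi2$ put
\[
 g(y)=(y\e^{i\vartheta})^\lambda K_\lambda(y\e^{i\vartheta}),\qquad H(\vartheta)=\int_0^\infty y|g|^2\dd y .
\]
Then $H$ is even, and $M^*(z)=\frac2\pi|z|^{-2\lambda-1}H(\arg z)$. The function $g$ decays exponentially and satisfies
\[
 yg''+(1-2\lambda)g'=\e^{2i\vartheta}yg,\qquad g(0)=2^{\lambda-1}\Gamma(\lambda),\qquad \lim_{y\to0}yg'=0 .
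\]
Since $\partial_\vartheta g=iyg'$, we have $\int y^2g\bar g'=-H+\frac i2H'$. Multiply the differential equation by $\bar g$, and then by $y\bar g'$. Integrating and taking real parts gives
\[
 \lambda g(0)^2-\int y|g'|^2=H\cos2\vartheta,\qquad 2\lambda\int y|g'|^2=H\cos2\vartheta+\tfrac12H'\sin2\vartheta .
\]
Thus $\frac12H'\sin2\vartheta+(2\lambda+1)H\cos2\vartheta=2^{2\lambda-1}\Gamma(\lambda+1)^2$. As $H$ is bounded at $0$,
\[
 H(\vartheta)=\frac{2^{2\lambda-1}\Gamma(\lambda+1)^2}{(\sin2\vartheta)^{2\lambda+1}}\int_0^{2\vartheta}(\sin s)^{2\lambda}\dd s,\qquad0<\vartheta<\tfrac\pi2 .
\]
By the duplication formula, $H(\theta)+H(\frac\pi2-\theta)=\frac\pi2\Gamma(2\lambda+1)(\sin2\theta)^{-2\lambda-1}$. Since $|k|\sin2\theta=2\eta\cos\theta$, this proves \eqref{eq:cos}.
\end{proof}

\begin{proposition}\label{prop:outer}
Formula \eqref{eq:main} holds for $\eta\ge(\log|k|)^2$. In this region $\|(L-k^2)^{-1}\|$ grows faster than any power of $|k|$, uniformly.
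\end{proposition}

\begin{proof}
\underline{Step 1}: the term of rank one. Let $u=(L-k^2)^{-1}v$ and $c_1=u(\pm1)$. By Lemma~\ref{lem:G} and the condition $u_+(0)=u_-(0)$,
\[
 u_\pm=G_\pm v_\pm+c_1h_\pm,\qquad c_1=\frac{\Phi_-(1)}{1-\rho}\,(\Psi_-v_--\Psi_+v_+).
\]
So the resolvent is $G_+\oplus G_-$ plus an operator of rank one, whose norm is
\begin{equation}\label{eq:rankone}
 \frac{|\Phi_-(1)|}{|1-\rho|}\big(\|\Psi_-\|^2+\|\Psi_+\|^2\big)^{\frac12}\big(\|h_-\|^2+\|h_+\|^2\big)^{\frac12}.
\end{equation}
Note that $|\gamma_+|=|\gamma_-|$. By \eqref{eq:Phi1} and Lemmas~\ref{lem:G}, \ref{lem:angle} and~\ref{lem:N}, the quantity \eqref{eq:rankone} equals
\[
 \frac{A(\theta)N_-(\eta)}{2|k|\,|1-\rho|}\big(1+O(|k|^{-1})\big).
\]
This is at least a constant times $|k|^{-\ell-1}\min\{\e^{\tau_-\eta},\e^{\tau_+\kappa}\}$, which exceeds every power of $|k|$. Since $\|G_\pm\|\lesssim|k|^\ell$, the resolvent norm has the same asymptotics.

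\underline{Step 2}: the denominator. Put $\tilde\rho=\e^{-T(k-k_*)}$. Since $|\theta-\theta_*|$ stays below $\frac\pi2$ uniformly, we have $|k_*|\asymp|k|$. So \eqref{eq:ratio}, applied at $k$ and at $k_*$, gives $\rho=\tilde\rho\,(1+O(|k|^{-1}))$.

Suppose that $|T(k-k_*)|\ge1$. The choice of $k_*$ then keeps $T(k-k_*)$ away from $2\pi i\mathbb Z$, so $|\tilde\rho|\lesssim|1-\tilde\rho|$. Suppose instead that $|T(k-k_*)|<1$. On this disc $\rho/\tilde\rho-1$ is analytic, is $O(|k|^{-1})$, and vanishes at the centre. The Schwarz lemma gives
\[
 |\rho-\tilde\rho|\lesssim|k-k_*|/|k|\lesssim|1-\tilde\rho|/|k|.
\]
In both cases $1-\rho=(1-\tilde\rho)(1+O(|k|^{-1}))$.
\end{proof}

\begin{remark}\label{rem:opt}
\upshape Let $f(x)=x/m$ with $m\ge\frac12$, and fix $\theta\in(0,\frac\pi4)$. Then $X=\cI_m(zt)$ exactly. Up to exponentially small relative errors, $\|\Psi\|^2=|\gamma|^2M^*(z)/(4|z|^2)$ and $P_0=P^*$. The expansion $\cI_m(\zeta)=\e^\zeta\big(1-\frac{4m^2-1}{8\zeta}+O(\zeta^{-2})\big)$ gives the next term of \eqref{eq:Phi1}. It also gives
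\[
 \|h\|^2=rP_1(\xi)\big(1+O(|z|^{-2})\big),\qquad P_1(\xi)=\frac1{2\xi}\Big(1+\frac m{\tau\xi}+O(\xi^{-2})\Big).
\]
Substituting into \eqref{eq:rankone}, we find that the last factor of \eqref{eq:main} is
\[
 1-\frac1{\tau|k|}\Big(\frac{(4m^2-1)\sin\theta}8+\frac{m(1-\tan\theta)}{2(\cos\theta+\sin\theta)}\Big)+O(|k|^{-2}).
\]
The bracket is positive, so the order of the error in Theorem~\ref{th:main} is optimal.
\end{remark}

\section{Proof of Theorem~\ref{th:main} near the real axis}\label{sec:inner}

Here the dominant part of the resolvent is $C_z$ on the negative half. In the next two statements $0\le\xi=\re z\le(\log|z|)^2$ and $N=N(\xi)$. We use repeatedly that $\e^{\tau\xi}\asymp(1+\xi)^\ell N$, and that powers of $1+\xi$ are absorbed by any positive power of $|z|$ or of $\e^{\xi}$.

\begin{proposition}\label{prop:C}
We have $\|C_z\|=\dfrac{N}{2|z|}\big(1+O(|z|^{-1})\big)$.
\end{proposition}

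\begin{proof}
\underline{Step 1}: stability of the norm. Call an operator $B$ on $\mathrm L^2(0,\tau)$ admissible if its kernel vanishes for $s>t$ and is $O(\e^{\tau\xi}\omega(s)/\omega(t))$ for $s<t$. By \eqref{eq:omega} and \eqref{eq:Ckernel}, the operators $zC_z$ and $V_{\pm\xi}$ are admissible.

For $s<t$, the ratio $\omega(s)/\omega(t)$ is at most $1$, and at most $((s+|z|^{-1})/t)^\mu$. In case (S) it is also at most $((\tau-t+|z|^{-1})/(\tau-s))^\mu$. Hence
\[
 \int_t^\tau\frac{\omega(t)^2}{\omega(s)^2}\dd s+\int_0^t\frac{\omega(s)^2}{\omega(t)^2}\dd s\lesssim(d(t)+|z|^{-1})^{2\mu}.
\]
Put $\phi=(1+|z|d)^{-2}$. For admissible $B$, the Hilbert--Schmidt bound gives
\[
 \|\phi^{\frac12}B\|^2+\|B\phi^{\frac12}\|^2\lesssim\e^{2\tau\xi}\int_0^\tau\phi\,(d+|z|^{-1})^{2\mu}\dd t\lesssim|z|^{-1-2\mu}\e^{2\tau\xi}.
\]
Suppose that $g$ is a uniformly bounded function with
\begin{equation}\label{eq:good}
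 |g|^2=1+O\big(|z|^{-1}+(1+\xi)^2\phi\big).
\end{equation}
Then $gB$ and $Bg$ are admissible. Estimating $B^*(|g|^2-1)B$ and $B(|g|^2-1)B^*$ by the previous bound, we get
\begin{equation}\label{eq:stab}
 \|gB\|^2,\ \|Bg\|^2=\|B\|^2+O\big(|z|^{-1}(\|B\|^2+N^2)\big).
\end{equation}
The indicator $\chi$ of the interval $J=\{t:d(t)\ge|z|^{-1}\}$ satisfies \eqref{eq:good}. It is therefore enough to prove the proposition for $\chi C_z\chi$.

\underline{Step 2}: two exponential solutions. Let $t_1=\tau/(2+\xi)$ and $t_2=\tau-t_1$. Define solutions $Z_1=\e^{zt}\varphi_1$ and $Z_2=\e^{-zt}\varphi_2$ on $J$ by
\begin{align*}
 \varphi_1(t)&=1+\frac1{2z}\int_{t_1}^t(1-\e^{-2z(t-s)})Q(s)\varphi_1(s)\dd s,\\
 \varphi_2(t)&=1+\frac1{2z}\int_t^{t_2}(1-\e^{-2z(s-t)})Q(s)\varphi_2(s)\dd s .
\end{align*}
The exponentials in these integrals are bounded by $\e^{2\xi t_1}\le\e^{2\tau}$. Put $\mathsf e(t)=|z|^{-1}(d(t)^{-1}+1+\xi)$, which is bounded on $J$. Since $|Q|\lesssim d^{-2}$, Gronwall's inequality gives $\varphi_i=1+O(\mathsf e)$. One iteration then gives
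\[
 \varphi_1(t)=1+\frac1{2z}\int_{t_1}^tQ\dd s-\frac1{2z}\int_{t_1}^t\e^{-2z(t-s)}Q\dd s+O(\mathsf e^2).
\]
The first integral is real and $\re z^{-1}=\xi/|z|^2$, so the corresponding term has real part $O(\mathsf e^2)$. In the second integral, $Q-Q_0$ contributes $O(|z|^{-1})$ to $\varphi_1$. After an integration by parts, $Q_0$ contributes $O(\mathsf e^2)$. The same applies to $\varphi_2$. Thus
\[
 |\varphi_i|^2=1+O(|z|^{-1}+\mathsf e^2)\qquad\text{on }J,
\]
and the functions $\varphi_i$, extended by zero, satisfy \eqref{eq:good}.

Next, $\varphi_1'(\frac\tau2)=\int_{t_1}^{\tau/2}\e^{-z(\tau-2s)}Q\varphi_1\dd s=O(1)$, because $\e^{-\xi(\tau-2s)}s^{-2}\lesssim1$ on $[t_1,\frac\tau2]$. Likewise $\varphi_2'(\frac\tau2)=O(1)$. Evaluating at $\frac\tau2$, we obtain
\begin{equation}\label{eq:W12}
 |[Z_1,Z_2]|=2|z|\big(1+O(|z|^{-1})\big).
\end{equation}

\underline{Step 3}: the two frequencies. By \eqref{eq:Ckernel}, we have $[Z_1,Z_2]\,\chi C_z\chi=B_1-B_2$. For $s<t$ in $J$, the kernels of $B_1$ and $B_2$ are
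\[
 \varphi_1(t)\,\e^{z(t-s)}\frac{w(s)}{w(t)}\,\varphi_2(s)\qquad\text{and}\qquad\varphi_2(t)\,\e^{-z(t-s)}\frac{w(s)}{w(t)}\,\varphi_1(s).
\]
Conjugation by $\e^{it\im z}$ is unitary. So \eqref{eq:stab} gives
\[
 \|B_1\|^2=N^2+O(N^2/|z|),\qquad \|B_2\|^2=N(-\xi)^2+O(N^2/|z|),
\]
and here $N(-\xi)\le N$.

\underline{Step 4}: almost orthogonality. The kernel of $B_1^*B_2$ at $(s,s')$ is bounded by a constant times
\[
 \e^{\tau\xi}w(s)w(s')\,\Big|\int_{J\cap(s_0,\tau)}\bar\varphi_1\varphi_2\,\e^{(\bar z-z)t}\,w^{-2}\dd t\Big|,\qquad s_0=\max\{s,s'\}.
\]
Write $\bar\varphi_1\varphi_2=1+O(\mathsf e)$. Since $w$ is monotone and $|\bar z-z|\ge|z|$, the term $1$ contributes $O(|z|^{-1}w(s_0)^{-2})$ to the integral. By \eqref{eq:Q}, we have $\mathsf e\lesssim(1+\xi)|z|^{-1}w'/w$. So the remainder contributes $O((1+\xi)|z|^{-1}w(s_0)^{-2})$. Therefore
\[
 \|B_1^*B_2\|\lesssim(1+\xi)\e^{\tau\xi}/|z|\lesssim N^2/|z|.
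\]
The same bound holds for $B_1B_2^*$, whose kernel at $(t,t')$ involves the integral of $w^2$ over $J\cap(0,\min\{t,t'\})$ instead.

Now $\|B_1-B_2\|^2=\|B_1^*B_1+B_2^*B_2\|+O(\|B_1^*B_2\|)$. Also, $B_1^*B_1+B_2^*B_2$ has the same norm as the $2\times2$ operator matrix $(B_iB_j^*)$. That norm is $\max_i\|B_i\|^2+O(\|B_1B_2^*\|)$. Hence $\|B_1-B_2\|^2=N^2(1+O(|z|^{-1}))$, and \eqref{eq:W12} completes the proof.
\end{proof}

At a regular endpoint, the periodic condition transfers a small but relevant amount of mass to the other half. It is measured by the next lemma.

\begin{lemma}\label{lem:trace}
In case \emph{(R)}, let $\|v\|=1$ and $y=\widehat{C_zv}$. Then
\[
 |y(\tau)|^2=2\xi\|y\|^2+O(N^2/|z|^2).
\]
\end{lemma}

\begin{proof}
Put
\[
 c=\frac{\e^{z\tau}}{[X,Y]\,w(\tau)}\int_0^{\tau/2}Yw\hat v\dd s .
\]
By Lemma~\ref{lem:sol}(c) and \eqref{eq:omega},
\[
 |c|\lesssim|z|^{-1}\e^{\tau\xi}(1+\xi)^{-m-\frac12}\asymp|z|^{-1}(1+\xi)^{\frac12}N .
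\]
The part of the kernel \eqref{eq:Ckernel} outside $s<\frac\tau2\le t$ is $O(|z|^{-1}\e^{\tau\xi/2})$. Inside that set, express $S$ through $X,Y$. There $X(t)=\e^{zt}(1+O(\epsilon_z))$, $Y(t)=O(1)$ and $X(s)=O(\e^{\tau\xi/2})$. Thus, uniformly in $t$,
\[
 y(t)=c\,\e^{z(t-\tau)}\frac{w(\tau)}{w(t)}\mathbf 1_{[\tau/2,\tau]}(t)+O\big(|z|^{-1}\e^{\tau\xi/2}+|z|^{-2}\e^{\tau\xi}\big).
\]
Consequently
\[
 |y(\tau)|^2-2\xi\|y\|^2=|c|^2\big(1-2\xi P_1(\xi)\big)+O\Big(\frac{1+\xi}{|z|^2}\big(\e^{3\tau\xi/2}+|z|^{-1}\e^{2\tau\xi}\big)\Big).
\]
Since $1-2\xi P_1(\xi)=O((1+\xi)^{-1})$, both terms are $O(N^2/|z|^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Proposition~\ref{prop:outer}, we may assume that $\eta\le(\log|k|)^2$. Write $N=N_-(\eta)$. In this region $\e^{-T(k-k_*)}$ is exponentially small in $|k|$, and $\cos\theta=1+O(|k|^{-1})$. So we must show that
\begin{equation}\label{eq:goal}
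 \|(L-k^2)^{-1}\|^2=\frac{N^2}{4|k|^2}\,A_0+O\Big(\frac{N^2}{|k|^3}\Big),\qquad
 A_0=\begin{cases}1+\beta\tan\theta&\text{in case (R)},\\1&\text{in case (S)}.\end{cases}
\end{equation}
Let $u=(L-k^2)^{-1}v$ with $\|v\|=1$, and put $c_0=u(0)$ and $c_1=u(\pm1)$. Then
\begin{align*}
 u_+&=G_+v_++c_1h_+,& c_0&=-\Psi_+v_++c_1/\Phi_+(1),\\
 u_-&=C_-v_-+c_0\Phi_-,& c_1&=(C_-v_-)(1)+c_0\Phi_-(1).
\end{align*}
As $1/\Phi_+(1)$ is exponentially small, the term $c_1/\Phi_+(1)$ may be dropped at the cost of an exponentially small error. Since $\kappa\asymp|k|$, Lemma~\ref{lem:G} gives $\|G_+\|\lesssim|k|^{-2}$ and $\|\Psi_+\|\lesssim|k|^{-1}$. It also gives
\[
 \|h_+\|^2=\frac{r_+}{2\kappa}\big(1+O(|k|^{-1})\big)\ \text{ in case (R)},\qquad \|h_+\|\lesssim|k|^{-1}\ \text{ in case (S)}.
\]

\underline{Step 1}: data on the positive half. Suppose that $v_-=0$. Then $|c_0|\lesssim|k|^{-1}$, and $|c_1|\lesssim|k|^{-1-m-n}\e^{\tau_-\eta}$ by \eqref{eq:Phi1}. With \eqref{eq:small}, this yields
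\[
 \|u\|^2\lesssim|k|^{-3-2\mu}\e^{2\tau_-\eta}\lesssim N^2/|k|^3 .
\]
For any bounded operator $B$ and orthogonal projection $\Pi$,
\[
 \|B\Pi\|^2\le\|B\|^2\le\|B\Pi\|^2+\|B(1-\Pi)\|^2 .
\]
So it suffices to prove \eqref{eq:goal} for the resolvent restricted to data with $v_+=0$.

\underline{Step 2}: data on the negative half. If $v_+=0$, then up to exponentially small terms
\[
 \|u\|^2=\|C_-v_-\|^2+|(C_-v_-)(1)|^2\|h_+\|^2 .
\]
In case (S), the last term is $O(|k|^{-3-2\mu}\e^{2\tau_-\eta})$ by \eqref{eq:small}. In case (R), we have $|(C_-v_-)(1)|^2=|y(\tau_-)|^2/r_-$ in the notation of Lemma~\ref{lem:trace}. By that lemma and Proposition~\ref{prop:C}, the last term is $\beta\tan\theta\,\|C_-v_-\|^2+O(N^2/|k|^3)$. In both cases
\[
 \|u\|^2=A_0\|C_-v_-\|^2+O(N^2/|k|^3).
\]
Taking the supremum over $v_-$ and using Proposition~\ref{prop:C}, we obtain \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorems~\ref{th:rays} and~\ref{th:shape}}\label{sec:cor}

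\begin{proof}[Proof of Theorem~\ref{th:rays}]
We have $|\e^{-T(k-k_*)}|\asymp\e^{\tau_-\eta-\tau_+\kappa}$. This is exponentially small when $\theta=\frac\alpha2$ lies in a compact subset of $[0,\theta_*)$. The first claim now follows from \eqref{eq:main} and \eqref{eq:Nasy}, and the second from \eqref{eq:main} with $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:shape}]
(a) By the symmetries it suffices to consider $k^2=x+iy$ with $y\ge0$ and $x\to+\infty$. We omit the subscript $-$. For fixed $x$, the quantity $y=2\eta\sqrt{x+\eta^2}$ increases with $\eta$. By Proposition~\ref{prop:outer}, the points with $\eta\ge(\log|k|)^2$ lie in $\Spec_\delta L$. At the other points, Theorem~\ref{th:main} gives
\begin{equation}\label{eq:level}
 \|(L-k^2)^{-1}\|=\frac{N(\eta)}{2\sqrt x}\,(1+o(1)).
\end{equation}
This tends to $0$ below the band $\frac{\log x}{4\tau}\le\eta\le\frac{\log x}{\tau}$, and to $\infty$ above it.

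We claim that, inside the band, the norm is strictly increasing in $y$. Let $k_0$ be a point of the band. By compactness, there are unit vectors $u,v$ with $\langle(L-k_0^2)^{-1}v,u\rangle=\|(L-k_0^2)^{-1}\|$. The function
\[
 F(k)=\e^{i\tau(k-k_0)}\,\frac{\langle(L-k^2)^{-1}v,u\rangle}{\|(L-k_0^2)^{-1}\|}
\]
is analytic in $|k-k_0|\le1$, and $F(k_0)=1$. By \eqref{eq:main} and \eqref{eq:Nasy}, it satisfies $|F|\le1+o(1)$ there. The Schwarz--Pick lemma gives $F'(k_0)=o(1)$. Since $\partial k/\partial y=i/(2k)$, at $k_0$ we have
\[
 \partial_y\log|\langle(L-k^2)^{-1}v,u\rangle|=\frac{\tau+o(1)}{2|k_0|}>0 .
\]
So the norm, which is continuous, has positive lower right Dini derivative throughout the band. This proves the claim.

It follows that the norm equals $\delta^{-1}$ at exactly one point $y_\delta(x)$, and that this point depends continuously on $x$. There, \eqref{eq:level} and \eqref{eq:Nasy} give
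\[
 2\tau\eta=\log x+2\ell\log(2\eta)+2\log\frac2{\delta\Lambda}+o(1).
\]
Hence $\log(2\eta)=\log\log x-\log\tau+o(1)$. Substituting into $y=2\eta\sqrt{x+\eta^2}$ gives the stated expansion.

(b) Put $s=\log(1/\delta)$. By Lemma~\ref{lem:N}, we have $\log N_\pm(\xi)=\tau_\pm\xi+O(\log(2+\xi))$ for $\xi\ge0$. So Theorem~\ref{th:main} and the symmetries give
\[
 s^{-1}\log\|(L-s^2\zeta)^{-1}\|\longrightarrow\Theta(\zeta)\qquad\text{as }s\to\infty,
\]
uniformly on compact sets disjoint from the two rays. Each point outside $\Sigma$ therefore has a neighbourhood which misses $\Sigma_\delta$ for small $\delta$. Each point off the rays with $\Theta>1$ lies in $\Sigma_\delta$ for small $\delta$, and such points are dense in $\{\Theta\ge1\}$. Finally, by Lemma~\ref{lem:spec}, each point of the rays is a limit of points of $s^{-2}\Spec L\subset\Sigma_\delta$.
\end{proof}

\appendix
\section{Table of notation}

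\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
Symbol & Meaning & Defined in\\
\hline
$m,n,\nu,\beta,\ell$ & Parameters at the origin and the endpoints & Section~\ref{sec:main}\\
$t,\tau,w$ & Liouville variable, length and weight & \eqref{eq:tw}\\
$V_\xi,N,b,\Lambda$ & Volterra operator, its norm and constants & Section~\ref{sec:main}\\
$k,\kappa,\eta,\theta$ & $E=k^2$, \ $k=\kappa+i\eta=|k|\e^{i\theta}$ & Section~\ref{sec:main}\\
$z,\xi$ & $z_+=k$, \ $z_-=-ik$, \ $\xi=\re z$ & Sections~\ref{sec:closed}, \ref{sec:bessel}\\
$\Phi,C_z$ & Regular solution and Cauchy operator & Lemma~\ref{lem:D}\\
$a,Q,d,r,\varrho_i,P_i$ & Data of the transformed equation & Section~\ref{sec:closed}\\
$X,\tilde X,Y,S,W$ & Solutions, Cauchy kernel and Wronskian & Lemma~\ref{lem:sol}\\
$\ex,\ey,\omega,\mu,\gamma$ & Envelopes, regularised weight and constants & Section~\ref{sec:bessel}\\
$G_z,h,\Psi,M_i$ & Data of the Dirichlet problem & Section~\ref{sec:bessel}\\
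\hline
\end{tabular}
\end{center}

\end{document}
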